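\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\step}[1]{\medskip\noindent\emph{Step #1$^o$.}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Acceleration without convexity]{Acceleration without convexity for the kinetic Fokker-Planck equation of a classical fluid}
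\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For convex potentials, the kinetic Fokker-Planck equation is known to reach equilibrium in the square root of the time needed by the corresponding Wasserstein gradient flow. We prove that for large systems of identical particles this acceleration does not require convexity. Consider $N=\bar rL^d$ particles on a torus of side $L$, with friction $\alpha$ and a smooth, translation invariant interaction of finite range that saturates at high local density. In every dimension, at every density and temperature, and from every exchangeable initial law with relative entropy $O(N)$, the relative entropy per particle falls below any given level within a time of order $\alpha^{-1}+\alpha L^2$. This order is optimal for every $\alpha$. It is $L$ when $\alpha=1/L$, whereas the gradient flow needs time $L^2$. Phase transitions are allowed, and no functional inequality is assumed.

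The same estimate yields the hydrodynamic limit to a nonlinear diffusion in the whole range $\alpha L\to\infty$. At high temperature we also prove exponential decay of the $\chi^2$-divergence at the square root of the spectral gap, uniformly in $N$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\subsection*{Notation}
\begin{itemize}
\item[] $\T=\R^d/L\Z^d$ -- the torus; $N=\bar rL^d$ -- the number of particles; $\alpha$ -- the friction.
\item[] $B_s(z)$ -- the open ball of radius $s$ about $z$, and $B_s=B_s(0)$; $Q_z=z+[-\ell/2,\ell/2)^d$.
\item[] $|\cdot|$, $\|\cdot\|$ -- the Euclidean and operator norms; $S:E=\tr(S^TE)$.
\item[] $\Psi$, $U$ -- the local interaction and the total energy; see Definition~\ref{def:adm} and \eqref{def:U}.
\item[] $\pi$, $\mu_\infty$ -- the Gibbs measures in position space and in phase space.
\item[] $H(\cdot|\cdot)$ -- relative entropy; $\cH(\mu)=H(\mu|\mu_\infty)$.
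\item[] $\sigma$, $\Sigma$ -- the stress measure and the virial; see \eqref{def:sigma}.
\item[] $f$, $p$ -- the thermodynamic free energy and pressure; see \eqref{eq:thermo} and Proposition~\ref{prop:virial}.
\item[] $I_x$, $I_v$, $\cD$ -- Fisher informations; see \eqref{def:D}.
\item[] $r_\ell$, $m_\ell$, $\Pi_\ell$, $\sigma_\ell$, $e_\ell$ -- local fields at scale $\ell$; see \eqref{def:fields} and \eqref{def:e}.
\item[] $W_1$, $W_2$ -- Wasserstein distances between nonnegative measures of equal mass.
\end{itemize}

\section{Introduction}\label{sec:intro}

The Fokker-Planck equation is the gradient flow of the relative entropy in the Wasserstein space \cite{JKO98}. Giving the particles inertia turns it into the kinetic Fokker-Planck equation, which is formally a damped Hamiltonian flow of the same functional. In finite dimensions, a suitably damped Hamiltonian flow minimizes a strongly convex function in the square root of the time that the gradient flow takes. Cao, Lu, and Wang \cite{CLW23} proved such an acceleration for the kinetic equation in the $\chi^2$-divergence. In a study of the damped Hamiltonian structure of the Vlasov-Fokker-Planck equation, Park \cite{Park24} raised the problem of obtaining it from the Wasserstein geometry for the relative entropy, which is the appropriate quantity when there are many degrees of freedom. Lu \cite{Lu26} has since solved this problem for convex potentials, and Monmarch\'e \cite{Mon26} for displacement convex mean-field energies.

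Convexity is essential to these arguments. If the gradient flow has spectral gap $\lambda$ and the Hessian of the potential is only bounded below by $-K$, the rate in \cite{CLW23} is of order $\lambda/\sqrt{\lambda+K}$. This is no gain when $K$ is fixed and $\lambda\to0$. The oracle lower bound of Zhou and Suzuki \cite{ZS26} suggests that a log-Sobolev inequality alone cannot produce one.

Yet the energies met in molecular simulation, where Langevin dynamics is a standard tool, are far from convex. Particles attract and repel each other, and the system may condense or separate into phases. For a fluid in a box of side $L$ the gradient flow needs a time of order at least $L^2$, while the negative part of the Hessian stays of order one. This leads to the question studied here: \emph{does inertia accelerate a large system of interacting particles, even though its energy is not convex?}

We show that it does. With friction $1/L$, the free energy per particle relaxes in time $O(L)$. The result has three notable features.
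\begin{enumerate}
\item[(i)] It is not perturbative. It holds in all dimensions and at all densities and temperatures, including at phase coexistence, for interactions with both attractive and repulsive parts.
\item[(ii)] The initial law need only be exchangeable, with bounded free energy per particle.
\item[(iii)] It identifies the order of the relaxation time for every value of the friction.
\end{enumerate}
Two physical facts take the place of convexity. Internal forces conserve momentum, so they act on the density only through a stress. In local equilibrium this stress is a pressure, and pressure is a nondecreasing function of density.

\subsection{Setting}\label{ssec:setting}
For $x=(x_1,\dots,x_n)$ and $z\in\R^d$ we write $x-z=(x_1-z,\dots,x_n-z)$.

\begin{definition}\label{def:adm}
An \emph{admissible interaction} with constant $K$ is a sequence of symmetric functions $\Psi_n\in C^\infty((\R^d)^n)$ such that $\Psi_0=0$, $\Psi_{n+1}(x,y)=\Psi_n(x)$ whenever $|y|\ge1$, and for all $n$ and $x$
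\begin{equation}\label{ass:Psi}
|\Psi_n(x)|,\ |\nabla\Psi_n(x)|,\ \|\nabla^2\Psi_n(x)\|\le K,\qquad
\int_{B_1}\sum_{i=1}^n|\nabla_i\Psi_n(x-z)|\,dz\le K .
\end{equation}
\end{definition}

We drop the index $n$. The energy of a finite configuration in $\R^d$, or in $\T$ with $L\ge12$, is
\begin{equation}\label{def:U}
U(x)=\int\Psi(x-z)\,dz ,
\end{equation}
where the integral is over $\R^d$ or $\T$ respectively. The temperature is absorbed in $\Psi$, so small $K$ means high temperature. The uniformity in $n$ in \eqref{ass:Psi} is what we mean by saturation. Appendix~\ref{app:examples} verifies the following examples.
\begin{enumerate}
\item[(a)] \emph{Pair potentials cut off at high density.} Given any even $W\in C_c^\infty(B_{1/4})$ and any $n_0$, there is an admissible $\Psi$ such that $U(x)=\sum_{i<j}W(x_i-x_j)$ whenever no unit ball contains more than $n_0$ particles. The range $1/4$ is a choice of the unit of length.
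\item[(b)] \emph{The soft Widom-Rowlinson fluid} $\Psi(x)=a(1-e^{-\sum_ik(x_i)})$, where $k$ is a radial bump function. For $d\ge2$ and large $a$ it has a liquid-vapor transition \cite{LL72,GH96}.
\end{enumerate}

Fix a density $\bar r>0$, and let $N=\bar rL^d$ be an integer. The Langevin dynamics with friction $\alpha>0$ is
\begin{equation}\label{eq:SDE}
dX_i=V_i\,dt,\qquad dV_i=-\nabla_iU(X)\,dt-\alpha V_i\,dt+\sqrt{2\alpha}\,dB_i,\qquad 1\le i\le N,
\end{equation}
on $\T^N\times\R^{Nd}$. Its law $\mu_t$ solves the kinetic Fokker-Planck equation
\begin{equation}\label{eq:KFP}
\partial_t\mu_t+v\cdot\nabla_x\mu_t-\nabla U\cdot\nabla_v\mu_t=\alpha\nabla_v\cdot(v\mu_t+\nabla_v\mu_t).
\end{equation}
The equilibrium $\mu_\infty$ is the product of $\pi\propto e^{-U}$ and the standard Gaussian, and $\cH(\mu)=H(\mu|\mu_\infty)$ is the excess free energy. The corresponding gradient flow is the law of
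\begin{equation}\label{eq:overdamped}
dX=-\nabla U(X)\,dt+\sqrt2\,dB .
\end{equation}
The particles are indistinguishable, so we consider \emph{symmetric} laws, that is, laws invariant under permutations of the labels. We assume
\begin{equation}\label{ass:init}
\mu_0\text{ is symmetric and }\cH(\mu_0)\le ML^d,
\end{equation}
where $M\ge\max\{1,\bar r\}$ is arbitrary. Constants $C,c>0$ may depend on $d,\Psi,\bar r,M$, and on any parameter shown as a subscript. They never depend on $L$ or $\alpha$. Constants $C_d,c_d$ depend on $d$ only.

\subsection{Summary of results}\label{ssec:summary}
The main result is Theorem~\ref{thm:main}. For every admissible interaction and every $\eps>0$, all solutions satisfying \eqref{ass:init} obey
\[
\cH(\mu_t)\le\eps L^d\qquad\text{for }t\ge C_\eps\,(\alpha^{-1}+\alpha L^2).
\]
Proposition~\ref{prop:lower} shows that this time scale is optimal for each $\alpha$, and that the gradient flow needs time $cL^2$. The proof has three parts, and two further theorems follow it.

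\medskip
\emph{Stress and pressure.} Section~\ref{sec:stress} writes the force as the divergence of a stress. Proposition~\ref{prop:virial} shows that in a large box in equilibrium the stress is given by the thermodynamic pressure, up to deviations of exponentially small probability. No mixing property of the Gibbs measures is used.

\medskip
\emph{Local equilibrium.} Section~\ref{sec:local} bounds the time integral of the Fisher information in the position variables, uniformly in $N$ and with explicit dependence on $\alpha$. When this information is small, the entropy and the stress are determined by the local density (Proposition~\ref{prop:local}).

\medskip
\emph{A Wasserstein distance with a background.} Section~\ref{sec:corrector} contains the central estimate, Proposition~\ref{prop:key}. It is a second order differential inequality for the squared Wasserstein distance between the local density and a target profile, after a large constant has been added to both. It controls variations of the pressure at all scales between $\ell$ and $L$ at once.

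\medskip
\emph{The hydrodynamic limit.} With a moving target, the same inequality gives Theorem~\ref{thm:hydro}. Whenever $\alpha L\to\infty$, the empirical density on the time scale $\alpha L^2$ converges to the solution of $\partial_\tau u=\Delta p(u)$. The initial profile need only be bounded, and $p$ may have flat parts.

\medskip
\emph{Exponential decay at high temperature.} Suppose $K\le K_0(d)$. Theorem~\ref{thm:L2} shows that, at every density, the spectral gap $\lambda$ of \eqref{eq:overdamped} on symmetric functions is of order $L^{-2}$, and that for $\alpha=\sqrt\lambda$
\[
\chi^2(\mu_t|\mu_\infty)\le2e^{-\sqrt\lambda\,t/18}\chi^2(\mu_0|\mu_\infty).
\]

\medskip
\emph{Limitations.} We give no explicit bound on $C_\eps$. Exponential decay is obtained only at high temperature, and only in $\chi^2$. Pair potentials without a cutoff at high density are not covered, chiefly because we cannot exclude concentration of their stress.

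\subsection{Related works}\label{ssec:literature}
\emph{Accelerated hypocoercivity.} Besides \cite{CLW23,Lu26,Mon26}, see \cite{FLL26,LiLu26,MSWW26} for further accelerated estimates under convexity. Eberle and L\"orler \cite{EL24} proved that lifting a reversible diffusion can gain at most a square root. Differentiating a squared Wasserstein distance twice, and bounding the kinetic stress through the Jacobian of the Brenier map, is Lu's idea \cite{Lu26}. There it is applied to the law of the positions. We apply it to the random density of a single configuration in physical space, with a background, and this is what removes the need for convexity. Pairing a positive stress with the solution of a Monge-Amp\`ere equation is also the basis of Serre's compensated integrability \cite{Serre18}.

\medskip
\emph{Hydrodynamic limits.} Olla and Varadhan \cite{OV91} derived the nonlinear diffusion from \eqref{eq:SDE} in one dimension with fixed friction. Tremoulet \cite{Tre02} treated higher dimensions by the relative entropy method, which requires prepared initial laws and a smooth limit. The overdamped system and its virial theorem were studied by Varadhan \cite{Var91} and Uchiyama \cite{Uch00}. These works concern pair potentials without saturation, so Theorem~\ref{thm:hydro} does not contain them. On the time scale $L$, Olla, Varadhan, and Yau \cite{OVY93} derived the Euler equations for prepared data, in the smooth one-phase regime, with a noise that acts on each particle a diverging number of times. When $\alpha=1/L$ in Theorem~\ref{thm:main}, the noise renews each velocity only a bounded number of times. The use of Fisher information to obtain local equilibrium goes back to Guo, Papanicolaou, and Varadhan \cite{GPV88}. Letizia and Olla \cite{LO17} combined it with Villani's hypocoercive functional \cite{Vil09} for a chain of oscillators.

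\medskip
\emph{Molecular simulation.} It is a familiar observation in computational physics that molecular dynamics relaxes the density in time $L$ while reversible local dynamics needs $L^2$; see for instance \cite{LKM19} for one-dimensional systems. We know of no earlier proof for a non-convex interacting fluid with general initial data.

\section{Stress and pressure}\label{sec:stress}
This section is static. We define the microscopic stress and relate it to the thermodynamic pressure.

\subsection{The stress measure}
In the manner of Irving and Kirkwood \cite{IK50}, we associate with a configuration $x$ the symmetric matrix-valued measure
\begin{equation}\label{def:sigma}
\sigma[x]=-\int\Big(\Psi(x-z)\,\Id\,\delta_z+\sum_i\sym\big(\nabla_i\Psi(x-z)\otimes(x_i-z)\big)\int_0^1\delta_{z+s(x_i-z)}\,ds\Big)dz .
\end{equation}
The \emph{virial} of a configuration $y$ in $\R^d$ is $\Sigma(y)=\sigma[y](\R^d)$. For a cube $Q$, let $x_Q$ consist of the $n_Q$ points of $x$ that lie in $Q$, regarded as a configuration in $\R^d$.

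\begin{lemma}\label{lem:stress}
We have $\|\nabla^2U\|\le C$, and for every smooth function $\phi$
\begin{equation}\label{eq:stress}
-\sum_i\nabla_iU(x)\cdot\nabla\phi(x_i)=\int\nabla^2\phi:d\sigma[x].
\end{equation}
Moreover, if $x\in\T^N$ and $Q$ is a cube of side $\ell\in[2,L/2]$, then the following hold.
\begin{enumerate}
\item[(i)] Every configuration $y\in Q^n$ satisfies $|U(y)|\le C\ell^d$ and $|\Sigma(y)|\le C\min\{n,\ell^d\}$.
\item[(ii)] $|\sigma[x]|(Q)\le C\ell^d$ and $|\sigma[x](Q)-\Sigma(x_Q)|\le C\ell^{d-1}$.
\item[(iii)] Moving the points of $x_Q$ inside $Q$ changes $U(x)-U(x_Q)$ by at most $C\ell^{d-1}$. For a partition of $\T$ into such cubes, $|U(x)-\sum_QU(x_Q)|\le CL^d/\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
First, $|\xi\cdot\nabla^2U\xi|\le K\int\sum_{x_i\in B_1(z)}|\xi_i|^2\,dz=K|B_1||\xi|^2$. Since $\sum_i\nabla_i\Psi(x-z)=-\nabla_z[\Psi(x-z)]$, integration by parts gives
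\[
\sum_i\nabla_iU\cdot\nabla\phi(x_i)=\int\Big(\sum_i\nabla_i\Psi(x-z)\cdot\big(\nabla\phi(x_i)-\nabla\phi(z)\big)+\Psi(x-z)\Delta\phi(z)\Big)dz,
\]
which is \eqref{eq:stress}.

The integrands in \eqref{def:U} and \eqref{def:sigma} depend only on the points in $B_1(z)$, and are bounded by $C$ times their number. The second one is a measure supported in $B_1(z)$. By \eqref{ass:Psi}, the values of $z$ in any unit ball contribute at most $C$ to $|U|$ and to the total variation of $\sigma$. This proves (i) and the first bound in (ii). Only those $z$ within distance one of the boundary of a cube contribute to the differences in (ii) and (iii). For each cube they are covered by $C\ell^{d-1}$ unit balls.
\end{proof}

\subsection{A virial theorem with exponential bounds}
For a parallelepiped $\Lambda\subset\R^d$ let $Z(\Lambda,n)=\frac1{n!}\int_{\Lambda^n}e^{-U}$, and let $\nu_{\Lambda,n}\propto e^{-U}$ be the canonical Gibbs measure on $\Lambda^n$. The energy is translation invariant, of finite range, and bounded by $Cn$. The classical theorem on the thermodynamic limit \cite[Chapter 3]{Ruelle69} therefore provides a continuous convex function $f$ on $[0,\infty)$, with $f(0)=0$, such that for every fixed $\Lambda$
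\begin{equation}\label{eq:thermo}
-\frac{\log Z(\ell\Lambda,n)}{|\ell\Lambda|}\longrightarrow f(r)\qquad\text{as }\ell\to\infty,\quad\frac n{|\ell\Lambda|}\to r .
\end{equation}
In particular the convergence is uniform for bounded densities. Comparison with the ideal gas through Lemma~\ref{lem:stress}(i) shows that $f$ is finite everywhere and that
\begin{equation}\label{eq:ideal}
|f(r)-(r\log r-r)|\le C .
\end{equation}

The next proof is the classical derivation of the virial theorem by deforming the container \cite{Green47}, arranged so as to bound a Laplace transform.

\begin{proposition}\label{prop:virial}
The function $f$ is $C^1$ on $(0,\infty)$. The pressure $p(r)=rf'(r)-f(r)$, with $p(0)=0$, is continuous and nondecreasing, and $|p(r)-r|\le C\min\{1,r\}$. For a cube $Q$ of side $\ell$ and $y\in Q^n$, put
\[
\omega(y)=\big\|\ell^{-d}\Sigma(y)-\big(p(n\ell^{-d})-n\ell^{-d}\big)\Id\big\| .
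\]
Then $\omega\le C$, and for all $r_1>0$ and $0<\tau\le1/4$
\begin{equation}\label{eq:laplace}
\limsup_{\ell\to\infty}\ \sup_{n\le r_1\ell^d}\ \ell^{-d}\log\int e^{\tau\ell^d\omega}\,d\nu_{Q,n}\le Cr_1\tau^2 .
\end{equation}
\end{proposition}

\begin{proof}
\step1 Let $E$ be symmetric with $\|E\|\le2$, and let $F=\Id+\tau E$ act on each particle. A change of variables gives
\[
U(Fy)=\det F\int\Psi(F(y-z))\,dz .
\]
Only the points in $B_2(z)$ affect the integrand. By \eqref{ass:Psi}, the integrand and its first two derivatives in $\tau$ are bounded by $C$ times their number. By \eqref{eq:stress} with $\phi(z)=z\cdot Ez/2$, the derivative of $U(Fy)$ at $\tau=0$ is $-\Sigma(y):E$. Hence $U(Fy)\le U(y)-\tau\Sigma(y):E+C\tau^2n$, and
\begin{equation}\label{eq:deform}
\frac{Z(FQ,n)}{Z(Q,n)}=(\det F)^n\int e^{U(y)-U(Fy)}\,d\nu_{Q,n}\ge e^{-C\tau^2n}\int e^{\tau(n\Id+\Sigma):E}\,d\nu_{Q,n}.
\end{equation}

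\step2 Let $\ell\to\infty$ and $n\ell^{-d}\to r>0$. Take any subgradient $s$ of $f$ at $r$, and set $P=rs-f(r)\ge0$. By \eqref{eq:thermo} and the subgradient inequality,
\[
\ell^{-d}\log\frac{Z(FQ,n)}{Z(Q,n)}\longrightarrow f(r)-(\det F)\,f\Big(\frac r{\det F}\Big)\le P(\det F-1)\le\tau P\tr E+CP\tau^2 .
\]
There is a finite set of such matrices $E$ with $\|S\|\le\max_ES:E$ for all symmetric $S$. Summing \eqref{eq:deform} over this set gives
\begin{equation}\label{eq:laplaceP}
\limsup\ \ell^{-d}\log\int\exp\big(\tau\|\Sigma+(n-P\ell^d)\Id\|\big)\,d\nu_{Q,n}\le C(r+P)\tau^2 .
\end{equation}

\step3 Apply Jensen's inequality in \eqref{eq:laplaceP} and let $\tau\to0$. We find $\ell^{-d}\int\Sigma\,d\nu_{Q,n}\to(P-r)\Id$. Thus $P$ does not depend on the choice of $s$, and $f$ is $C^1$ on $(0,\infty)$. Lemma~\ref{lem:stress}(i) now gives the bounds on $|p(r)-r|$ and $\omega$, and so the continuity of $p$ at $0$. By convexity,
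\begin{equation}\label{eq:pmono}
p(r')-p(r)\ge r\big(f'(r')-f'(r)\big)\ge0\qquad\text{for }0<r<r'.
\end{equation}
It suffices to prove \eqref{eq:laplace} along sequences with $n\ell^{-d}\to r\in[0,r_1]$. For $r>0$ it follows from \eqref{eq:laplaceP} and the continuity of $p$. For $r=0$ we have $\omega\le Cn\ell^{-d}\to0$.
\end{proof}

\section{Fisher information and local equilibrium}\label{sec:local}
We now turn to the dynamics. We use freely the entropy inequality $\int F\,d\rho\le H(\rho|\nu)+\log\int e^F\,d\nu$, the tensorization of entropy, the Gaussian log-Sobolev inequality, and the Holley-Stroock perturbation lemma; see \cite{BGL14}.

The density $h_t=d\mu_t/d\mu_\infty$ solves $\partial_th=\cL^*h$, where
\[
\cL^*=-v\cdot\nabla_x+\nabla U\cdot\nabla_v+\alpha(\Delta_v-v\cdot\nabla_v).
\]
Call $\mu_0$ \emph{regular} if $h_0$ is smooth, bounded together with all its derivatives, and bounded away from zero. The drift of $\cL^*$ has bounded derivatives and its diffusion matrix is constant. Hence $h_t$ has the same properties, locally uniformly in $t$. By truncation and mollification, every symmetric law of finite entropy is a limit in total variation of regular symmetric laws whose entropies converge. The flow contracts total variation, and $\cH$ is lower semicontinuous. It is therefore enough to prove Theorems~\ref{thm:main} and~\ref{thm:hydro} for regular data. In Sections~\ref{sec:local} and~\ref{sec:corrector} we assume that $\mu_0$ is regular and satisfies \eqref{ass:init}.

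Set
\begin{equation}\label{def:D}
I_x(t)=\int\frac{|\nabla_xh_t|^2}{h_t}\,d\mu_\infty,\qquad I_v(t)=\int\frac{|\nabla_vh_t|^2}{h_t}\,d\mu_\infty,\qquad \cD=I_v+\min\{I_x,L^d\}.
\end{equation}
We have $\frac d{dt}\cH(\mu_t)=-\alpha I_v(t)$. Together with the entropy inequality for $|v|^2/4$, this gives
\begin{equation}\label{eq:apriori}
\cH(\mu_t)\le ML^d,\qquad\int_0^\infty I_v\,dt\le\frac{ML^d}\alpha,\qquad\E|V_t|^2\le CL^d .
\end{equation}

\subsection{The Fisher information in position}
The following lemma is a version of the estimates of H\'erau \cite{Her07} and Villani \cite{Vil09}. We include the proof because the dependence on $\alpha$ matters.

\begin{lemma}\label{lem:fisher}
We have $\int_0^\infty\cD(t)\,dt\le C(\alpha^{-1}+\alpha)L^d$.
\end{lemma}

\begin{proof}
Let $a=\min\{t,1\}$, $b=a^2/4$ and $F=a\nabla_vh+b\nabla_xh$. Then $(\partial_t-\cL^*)F=F_1$, where
\[
F_1=(a'-\alpha a+b\nabla^2U)\nabla_vh+(b'-a)\nabla_xh .
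\]
The map $(h,F)\mapsto|F|^2/h$ is convex, so $(\partial_t-\cL^*)(|F|^2/h)\le2F\cdot F_1/h$. Since $-a\le b'-a\le-a/2$ and $\|\nabla^2U\|\le C$, we obtain
\[
\frac d{dt}\int\frac{|F|^2}h\,d\mu_\infty\le-\frac{a^3}4I_x+Ca^2(1+\alpha)\sqrt{I_xI_v}+CaI_v\le-\frac{a^3}8I_x+C(1+\alpha)^2I_v .
\]
As $F=0$ at $t=0$, it follows from \eqref{eq:apriori} that $\int_1^\infty I_x\,dt\le C(\alpha^{-1}+\alpha)L^d$. The integral of $\min\{I_x,L^d\}$ over $[0,1]$ is at most $L^d$.
\end{proof}

\subsection{Local equilibrium}
For $z\in\T$ define the local density, momentum and kinetic stress by
\begin{equation}\label{def:fields}
r_\ell(z)=\ell^{-d}n_{Q_z},\qquad m_\ell(z)=\ell^{-d}\sum_{x_i\in Q_z}v_i,\qquad\Pi_\ell(z)=\ell^{-d}\sum_{x_i\in Q_z}v_i\otimes v_i .
\end{equation}
The local interaction stress, and its distance from the equilibrium value, are
\begin{equation}\label{def:e}
\sigma_\ell(z)=\ell^{-d}\sigma[x](Q_z),\qquad e_\ell=\big\|\sigma_\ell-(p(r_\ell)-r_\ell)\Id\big\| .
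\end{equation}
By Lemma~\ref{lem:stress} and Proposition~\ref{prop:virial} we have $e_\ell\le C$. Write $f(r|\bar r)=f(r)-f(\bar r)-f'(\bar r)(r-\bar r)\ge0$.

\begin{proposition}\label{prop:local}
For every $\delta\in(0,1)$ there is $\ell_\delta\ge2/\delta$ with the following property. Let $L\ge2\ell_\delta$ and $\ell=L/\lfloor L/\ell_\delta\rfloor$. Then for all $t\ge0$, with expectations taken under $\mu_t$,
\begin{align}
\cH(\mu_t)&\le\E\int_\T f(r_\ell|\bar r)\,dz+\delta L^d+C_\delta\cD(t),\label{eq:localH}\\
\E\int_\T e_\ell\,dz&\le\delta L^d+C_\delta\cD(t).\label{eq:locale}
\end{align}
\end{proposition}

\begin{proof}
Let $L/\ell\ge2$ be an integer, and fix a grid of cubes $Q$ of side $\ell$. Put $r_Q=n_Q\ell^{-d}$. Let $\rho$ be the position marginal of $\mu_t$, and let $\mathbf a=(a_1,\dots,a_N)$ record the cube that contains each particle. Given $\mathbf a$, let $\nu_{\mathbf a}=\bigotimes_Q\nu_{Q,n_Q}$, and set
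\[
\cE=\E\,H\big(\rho(\cdot|\mathbf a)\,\big|\,\nu_{\mathbf a}\big).
\]
Below, $o(1)$ refers to $\ell\to\infty$ with $r_1$ and $\tau$ fixed, uniformly in $L$, $\rho$ and the grid.

\step1 We claim that
\begin{equation}\label{eq:cE}
\cE\le e^{C\ell^d}I_x+CL^d/\ell .
\end{equation}
Condition on $\mathbf a$ and on the positions of the particles outside $Q$. Let $\rho_Q$ and $\pi_Q$ be the conditional laws of the remaining particles under $\rho$ and $\pi$. Tensorization gives $\cE\le\sum_Q\E H(\rho_Q|\nu_{Q,n_Q})$. By Lemma~\ref{lem:stress}(iii),
\[
H(\rho_Q|\nu_{Q,n_Q})\le H(\rho_Q|\pi_Q)+C\ell^{d-1}.
\]
The uniform measure on $Q^{n}$ satisfies a log-Sobolev inequality with constant $C\ell^2$ for every $n$. By Lemma~\ref{lem:stress}(i) and (iii), the oscillation of $\log\pi_Q$ is at most $C\ell^d$. Therefore
\[
\E H(\rho_Q|\pi_Q)\le e^{C\ell^d}\,\E\sum_{x_i\in Q}|\nabla_i\log(\rho/\pi)|^2 .
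\]
Sum over $Q$. By Jensen's inequality $\E|\nabla\log(\rho/\pi)|^2\le I_x$, and \eqref{eq:cE} follows.

\step2 (Entropy) Let $Z_\T=\frac1{N!}\int_{\T^N}e^{-U}$, so that $H(\rho|\pi)=\E[\log\rho+U]+\log(N!Z_\T)$. The definition of $\cE$ gives
\[
\E\log\rho=\E\log\rho(\mathbf a)+\cE-\E\sum_Q\Big(U(x_Q)+\log\big(n_Q!\,Z(Q,n_Q)\big)\Big).
\]
By symmetry, the probability $\rho(\mathbf a)$ is at most $\prod_Qn_Q!/N!$. With Lemma~\ref{lem:stress}(iii) we get
\[
H(\rho|\pi)\le\cE+CL^d/\ell+\log Z_\T-\E\sum_Q\log Z(Q,n_Q).
\]
Cutting the torus open changes $U$ by at most $CL^{d-1}$, so \eqref{eq:thermo} gives $\log Z_\T=-L^d(f(\bar r)+o(1))$. Fix $r_1\ge1$. If $r_Q\le r_1$, then $-\log Z(Q,n_Q)=\ell^d(f(r_Q)+o(1))$. If $r_Q>r_1$, we use Lemma~\ref{lem:stress}(i), the bound $n!\le en(n/e)^n$, and \eqref{eq:ideal}:
\[
-\log Z(Q,n_Q)\le\ell^df(r_Q)+C\ell^d+\log(en_Q)\le\ell^df(r_Q)+n_Q\big(C/r_1+\ell^{-d}\big).
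\]
Since $\sum_Q(r_Q-\bar r)=0$, we conclude that
\begin{equation}\label{eq:gridH}
H(\rho|\pi)\le\E\sum_Q\ell^df(r_Q|\bar r)+\cE+\big(C/r_1+o(1)\big)L^d .
\end{equation}

\step3 (Stress) Given $\mathbf a$, apply the entropy inequality with respect to the product measure $\nu_{\mathbf a}$ to the function $\tau\ell^d\sum_{r_Q\le r_1}\omega(x_Q)$, and use \eqref{eq:laplace}. On the other cubes, $\omega\le C\le Cr_Q/r_1$. Thus
\begin{equation}\label{eq:gride}
\E\sum_Q\ell^d\omega(x_Q)\le\cE/\tau+\big(Cr_1\tau+C/r_1+o(1)\big)L^d .
\end{equation}
By Lemma~\ref{lem:stress}(ii), $e_\ell(z)\le\omega(x_{Q_z})+C/\ell$.

\step4 Insert \eqref{eq:cE} into \eqref{eq:gridH} and \eqref{eq:gride}. Average over all translates of the grid, which turns $\sum_Q\ell^d$ into $\int_\T dz$. Choose $r_1$ large, then $\tau$ small, then $\ell_\delta$ large, and note that $\ell\in[\ell_\delta,2\ell_\delta]$. The Gaussian log-Sobolev inequality gives $\cH(\mu_t)\le H(\rho|\pi)+I_v/2$. This proves \eqref{eq:localH} and \eqref{eq:locale} with $I_v+I_x$ in place of $\cD$. Both left-hand sides are at most $CL^d$, so $I_x$ may be replaced by $\min\{I_x,L^d\}$.
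\end{proof}

\section{A Wasserstein distance with a background}\label{sec:corrector}
By Proposition~\ref{prop:local}, what remains is to control the local density. This section derives the differential inequality that does so.

\subsection{Motivation}
A solution of $\ddot x+\alpha\dot x=-\nabla U(x)$ in Euclidean space satisfies
\[
\Big(\frac{d^2}{dt^2}+\alpha\frac d{dt}\Big)\frac{|x-x_*|^2}2=|\dot x|^2-\nabla U(x)\cdot(x-x_*),
\]
and convexity gives the last term a sign. We look for an analogous computation for the density $r_\ell$. The pressure is monotone, which makes $\int f(r)\,dz$ convex in $H^{-1}$ but not displacement convex in general. The $H^{-1}$ distance, however, does not work: its second derivative pairs a singular integral of the density with the kinetic stress, which is only integrable. The Wasserstein distance handles the kinetic stress, because the Jacobian matrix of the Brenier map is positive. Adding a large constant $A$ to both densities keeps this positivity, and brings the distance close enough to $H^{-1}$ for monotonicity of the pressure to suffice.

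\subsection{Definition and derivatives}
Let $A\ge2M$, and let $L$ and $\ell$ be as in Proposition~\ref{prop:local} with $\delta=A^{-4}$. A \emph{target} is a pair of smooth functions $q,g$ on $[0,t_1]\times\T$ such that
\begin{equation}\label{def:target}
\alpha\partial_tq=\Delta g,\qquad\int_\T q\,dz=N,\qquad0\le q\le M,\qquad|g-p(q)|\le1/A .
\end{equation}
The density $A+q$ is transported by the velocity $w=-\nabla g/(\alpha(A+q))$. We put
\[
b=\partial_tw+(w\cdot\nabla)w,\qquad\vartheta=\|w\|_\infty+\|w\|_\infty^2+L\|b\|_\infty .
\]
For the main theorem only the constant target $q=\bar r$, $g=p(\bar r)$ is needed, and there $\vartheta=0$.

Let $\theta\ge0$ be an even mollifier of radius at most one. The radius is chosen at the end of the proof of Proposition~\ref{prop:key}, and no constant depends on it. For $x\in\T^N$ define
\begin{equation}\label{def:Phi}
R=A+\theta*r_\ell,\qquad\Phi(t,x)=\tfrac12W_2^2\big(R,A+q(t)\big).
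\end{equation}
Both densities are smooth and positive. By the regularity theory of optimal transport on the torus \cite{CE99}, the optimal map is a smooth diffeomorphism $T(z)=z-\nabla\phi(z)$, where $\phi$ is periodic and $DT$ is positive definite. Moreover $|\nabla\phi|\le\sqrt dL$, $\Phi=\frac12\int R|\nabla\phi|^2$, and
\begin{equation}\label{eq:MA}
J:=\det DT=\frac R{A+q\circ T}.
\end{equation}
The linearization of $\phi\mapsto(A+q\circ T)\det DT$ is $\psi\mapsto-\nabla\cdot(R(DT)^{-1}\nabla\psi)$, an isomorphism between H\"older spaces of functions with mean zero. By the implicit function theorem, $\Phi$ is smooth in $(t,x)$.

Set $G=\theta*DT$. Periodicity of $\phi$ and concavity of $\log\det$ give
\begin{equation}\label{eq:G}
\int_\T(\Id-G)\,dz=0,\qquad\tr G-d\ge\log\det G\ge\theta*\log J .
\end{equation}

\begin{lemma}\label{lem:derivatives}
For all $(t,x,v)$ and every constant $C_0\ge1$,
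\begin{align}
(\partial_t+v\cdot\nabla_x)\Phi&=\int\nabla\phi\cdot(\theta*m_\ell-R\,w\circ T)\,dz,\label{eq:first}\\
(\partial_t+v\cdot\nabla_x)^2\Phi&\le|v|^2-\int G:\Big(\Pi_\ell-\frac{m_\ell\otimes m_\ell}{A+r_\ell}\Big)dz+C_A\vartheta\,(L^d+|v|^2),\label{eq:second}\\
-\nabla U\cdot\nabla_x\Phi&=\int\sigma_\ell:(\Id-G)\,dz,\label{eq:force}\\
\alpha\partial_t\Phi&\le\int(g\circ T+C_0)\,J\log J\,dz.\label{eq:time}
\end{align}
\end{lemma}

\begin{proof}
Follow the line $s\mapsto(t+s,x+sv)$, and put $u=(\theta*m_\ell)/R$ and $S=\theta*\Pi_\ell-Ru\otimes u$. Direct differentiation gives
\[
\partial_sR+\nabla\cdot(Ru)=0,\qquad R\big(\partial_su+(u\cdot\nabla)u\big)=-\nabla\cdot S .
\]
Let $Z_s$ and $Y_s$ be the flows of $u$ and $w$, lifted to $\R^d$ and equal to the identity at $s=0$. They define a coupling, so
\[
\Phi(t+s,x+sv)\le\frac12\int|Z_s(z)-Y_s(T(z))|^2R(z)\,dz ,
\]
where $R$ and $T$ are taken at $s=0$. Both sides are smooth in $s$ and agree at $s=0$. Their first derivatives therefore agree there, which is \eqref{eq:first}. Comparing second derivatives and integrating by parts,
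\[
(\partial_t+v\cdot\nabla_x)^2\Phi\le\int R|u-w\circ T|^2+\int(\Id-DT):S-\int R\,\nabla\phi\cdot b\circ T .
\]
Here $\int(R|u|^2+\tr S)=|v|^2$. Since $\int R|u|\le\sum_i|v_i|\le N+|v|^2$, the terms containing $w$ or $b$ are bounded by $C_A\vartheta(L^d+|v|^2)$. Jensen's inequality gives
\[
S\ge\theta*\Big(\Pi_\ell-\frac{m_\ell\otimes m_\ell}{A+r_\ell}\Big)
\]
as symmetric matrices. As $DT$ is positive definite, \eqref{eq:second} follows.

By \eqref{eq:first}, $\nabla_i\Phi=\nabla\tilde\phi(x_i)$, where $\tilde\phi(z)$ is the average of $\theta*\phi$ over $Q_z$. Applying \eqref{eq:stress} to $\tilde\phi$ gives \eqref{eq:force}. Finally, \eqref{eq:first} with $v=0$, the change of variables $\zeta=T(z)$, and an integration by parts give
\[
\alpha\partial_t\Phi=\int(T^{-1}(\zeta)-\zeta)\cdot\nabla g(\zeta)\,d\zeta=\int(g+C_0)\big(d-\tr D(T^{-1})\big)\,d\zeta .
\]
We have $g+C_0\ge0$ and $d-\tr D(T^{-1})\le\log J\circ T^{-1}$. Changing variables back yields \eqref{eq:time}.
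\end{proof}

\subsection{The differential inequality}
Define
\[
\Xi(r,s)=|p(r)-p(s)|\log(1+|r-s|),\qquad y(t)=\E\,\Phi(t,X_t).
\]

\begin{proposition}\label{prop:key}
There is $A_0$ such that, for $A\ge A_0$ and a mollifier of sufficiently small radius,
\begin{equation}\label{eq:key}
A(y''+\alpha y')+\frac14\,\E\int_\T\Xi(r_\ell,q\circ T)\,dz\le\frac{C_1L^d}A+C_A(\cD+\vartheta L^d).
\end{equation}
The constant $C_1$ does not depend on $A$, and none of $A_0$, $C_1$, $C_A$ depends on the target. Moreover,
\begin{equation}\label{eq:ybounds}
0\le y\le C_AL^{d+2},\qquad|y'|\le C_A(1+\vartheta)L^{d+1}.
\end{equation}
\end{proposition}

\begin{proof}
Applying It\^o's formula twice gives $y'=\E(\partial_t+v\cdot\nabla_x)\Phi$ and
\begin{equation}\label{eq:ito}
y''+\alpha y'=\E\big[(\partial_t+v\cdot\nabla_x)^2\Phi-\nabla U\cdot\nabla_x\Phi+\alpha\partial_t\Phi\big].
\end{equation}
The bounds \eqref{eq:ybounds} follow from $|\nabla\phi|\le\sqrt dL$, \eqref{eq:first} and \eqref{eq:apriori}. We now estimate the terms in \eqref{eq:ito}.

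\step1 (Kinetic stress) Condition on the positions, which determine $G$. Fix a grid of cubes $Q$ of side $\ell$ with centers $z_Q$. The quadratic form
\[
v\cdot\mathbf Gv=\sum_Q\ell^d\,G(z_Q):\Big(\Pi_\ell-\frac{m_\ell\otimes m_\ell}{A+r_\ell}\Big)(z_Q)
\]
on $\R^{Nd}$ is block diagonal. The block of a nonempty cube $Q$ is
\[
\Big(\Id_{n_Q}-\frac{\mathbf 1\mathbf 1^T}{n_Q+A\ell^d}\Big)\otimes G(z_Q),
\]
where $\mathbf 1=(1,\dots,1)^T$. Thus $\mathbf G$ is positive definite, and
\[
\log\det\mathbf G=\sum_Q\Big(n_Q\log\det G(z_Q)-d\log\Big(1+\frac{n_Q}{A\ell^d}\Big)\Big)\ge\sum_Qn_Q\log\det G(z_Q)-\frac{dN}{A\ell^d}.
\]
Let $\gamma$ be the standard Gaussian on $\R^{Nd}$, and let $\mu_t^x$ be the conditional law of the velocities. The entropy inequality for $(|v|^2-v\cdot\mathbf Gv)/2$ reads
\[
\int(|v|^2-v\cdot\mathbf Gv)\,d\mu_t^x\le2H(\mu_t^x|\gamma)-\log\det\mathbf G .
\]
Average over the translates of the grid and over $x$. We have $2\E H(\mu_t^x|\gamma)\le I_v$ and $\ell^d\ge A$. With \eqref{eq:second}, \eqref{eq:G} and \eqref{eq:apriori} we obtain
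\begin{equation}\label{eq:kin}
\E(\partial_t+v\cdot\nabla_x)^2\Phi\le I_v-\E\int r_\ell\;\theta*\log J\,dz+\frac{CL^d}{A^2}+C_A\vartheta L^d .
\end{equation}

\step2 (Interaction stress) Both $e_\ell$ and $p(r)-r$ are bounded. We can therefore fix $C_0\ge1$, independent of $A$, such that $P:=p(r_\ell)-r_\ell+C_0\ge e_\ell$ for every configuration. The eigenvalues of $\sigma_\ell+C_0\Id$ lie in $[P-e_\ell,P+e_\ell]$. By \eqref{eq:G},
\[
(\sigma_\ell+C_0\Id):(\Id-G)\le d(P+e_\ell)-(P-e_\ell)\tr G\le2de_\ell-(P-e_\ell)\,\theta*\log J .
\]
The term $C_0\Id:(\Id-G)$ has integral zero. Also $\log J\le\log(1+\theta*r_\ell)\le(\theta*r_\ell)^{1/2}$, and $\int r_\ell=N$. By the Cauchy-Schwarz inequality and $e_\ell\le C$,
\[
\int e_\ell\,(2d+\theta*\log J)\,dz\le C\Big(L^d\int e_\ell\,dz\Big)^{1/2}\le\frac{CL^d}{A^2}+CA^2\int e_\ell\,dz .
\]
Now \eqref{eq:force}, and \eqref{eq:locale} with $\delta=A^{-4}$, give
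\begin{equation}\label{eq:pot}
-\E\,\nabla U\cdot\nabla_x\Phi\le-\E\int\big(p(r_\ell)-r_\ell+C_0\big)\,\theta*\log J\,dz+\frac{CL^d}{A^2}+C_A\cD .
\end{equation}
Adding \eqref{eq:kin}, \eqref{eq:pot} and \eqref{eq:time}, and using that $\theta$ is even, we arrive at
\begin{equation}\label{eq:almost}
A(y''+\alpha y')+\E\int\Gamma\,dz\le\frac{CL^d}A+C_A(\cD+\vartheta L^d),
\end{equation}
where
\[
\Gamma=A\big[\theta*p(r_\ell)+C_0-(g\circ T+C_0)J\big]\log J .
\]

\step3 (Monotonicity of the pressure) Let $z$ be a point such that $r_\ell$ takes a constant value $r$ on $z+\supp\theta$. Put $s=q(T(z))\in[0,M]$, so that $J=(A+r)/(A+s)$. By \eqref{def:target},
\[
\Gamma(z)=\big(p(r)-p(s)+\eta\big)A\log J,\qquad\text{where }|\eta|\le\frac{C(1+|r-s|)}A .
\]
The numbers $p(r)-p(s)$ and $\log J$ never have opposite signs. Since $|\log J|=\log\big(1+\frac{|r-s|}{A+\min\{r,s\}}\big)$ and $s\le A$, concavity of the logarithm gives
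\[
\tfrac12\log(1+|r-s|)\le A|\log J|\le|r-s| .
\]
As $|p(r)-r|\le C$, there is $r_2\ge M$, independent of $A$, such that $p(r)-p(M)\ge r/2$ for $r\ge r_2$. If $r\ge r_2$ and $A_0$ is large, then $|\eta|\le r/4$, and so $\Gamma(z)\ge\frac14\Xi(r,s)$. If $r<r_2$, then $|\eta A\log J|\le C/A$. In both cases
\begin{equation}\label{eq:pointwise}
\Gamma(z)\ge\tfrac14\Xi(r,s)-C/A .
\end{equation}

The function $r_\ell$ is locally constant away from the boundaries of $N$ cubes. The volume of the set of points $z$ not covered by \eqref{eq:pointwise} therefore tends to zero with the radius of $\theta$, uniformly in $x$. On that set $\Gamma$ and $\Xi$ are bounded in terms of $N$ and $A$, independently of $\theta$ and of the target. Choose the radius so small that this set contributes at most $L^d/A$ to the integrals of $|\Gamma|$ and $\Xi$. Then \eqref{eq:almost} and \eqref{eq:pointwise} give \eqref{eq:key}.
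\end{proof}

\section{Accelerated relaxation of the free energy}\label{sec:main}
We can now prove the main theorem by applying Proposition~\ref{prop:key} to the constant target.

\begin{theorem}\label{thm:main}
Let $d\ge1$, let $\Psi$ be admissible, and let $\bar r,M,\eps>0$. There is a constant $C_\eps=C_\eps(d,\Psi,\bar r,M)$ with the following property. For all $N=\bar rL^d$ with $L\ge12$, all $\alpha>0$, and all symmetric $\mu_0$ with $\cH(\mu_0)\le ML^d$, the solution of \eqref{eq:KFP} satisfies
\begin{equation}\label{eq:main}
\cH(\mu_t)\le\eps L^d\qquad\text{for all }t\ge C_\eps\,(\alpha^{-1}+\alpha L^2).
\end{equation}
In particular, for $\alpha=1/L$ this holds for all $t\ge2C_\eps L$.
\end{theorem}

\begin{proof}
We may enlarge $M$ and assume that $\mu_0$ is regular. Write $t_*=\alpha^{-1}+\alpha L^2$, and note that $L\le t_*$ and $\alpha^{-1}+\alpha\le t_*$.

\step1 There is a constant $C_2$, depending on $\eps$, such that
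\begin{equation}\label{eq:fXi}
f(r|\bar r)\le\eps/4+C_2\,\Xi(r,\bar r)\qquad\text{for all }r\ge0 .
\end{equation}
Indeed, for large $r$ both $f(r|\bar r)$ and $\Xi(r,\bar r)$ are comparable to $r\log r$. If $\Xi(r,\bar r)=0$, then $p$ is constant between $r$ and $\bar r$. By \eqref{eq:pmono}, $f$ is then affine there, and $f(r|\bar r)=0$. So on any bounded interval the continuous function $\Xi(\cdot,\bar r)$ is bounded away from zero on the compact set where $f(\cdot|\bar r)\ge\eps/4$. This proves \eqref{eq:fXi}.

\step2 Fix $A\ge A_0$ such that $A^{-4}+4C_1C_2/A\le\eps/4$, and put $\delta=A^{-4}$. Suppose first that $L\ge2\ell_\delta$. Take $q=\bar r$ and $g=p(\bar r)$, and integrate \eqref{eq:key} over $[0,t]$. By \eqref{eq:ybounds} and Lemma~\ref{lem:fisher},
\begin{align*}
\frac14\int_0^t\E\int_\T\Xi(r_\ell,\bar r)\,dz\,ds
&\le\frac{C_1tL^d}A+A\big(|y'(0)|+|y'(t)|+\alpha y(0)\big)+C_A\int_0^t\cD\,ds\\
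&\le\frac{C_1tL^d}A+C_At_*L^d .
\end{align*}
The entropy is nonincreasing. Hence \eqref{eq:localH} and \eqref{eq:fXi} give
\[
t\,\cH(\mu_t)\le\int_0^t\cH(\mu_s)\,ds\le\frac\eps2\,tL^d+C_\eps't_*L^d ,
\]
and \eqref{eq:main} follows.

\step3 Suppose now that $L<2\ell_\delta$. Since $|U|\le KL^d$, the measure $\mu_\infty$ satisfies a log-Sobolev inequality with a constant bounded in terms of $\delta$. Together with \eqref{eq:apriori}, this gives $\cH(\mu_t)\le C_\delta\cD(t)$. Lemma~\ref{lem:fisher} then yields $t\,\cH(\mu_t)\le C_\delta t_*L^d$.
\end{proof}

Conservation of momentum also provides the matching lower bound.

\begin{proposition}[Optimality]\label{prop:lower}
Let $\Psi$ be admissible and $\bar r>0$. There are $M,c>0$ and, for each $N$, a symmetric law $\mu_0$ with $\cH(\mu_0)\le ML^d$, such that for every $\alpha>0$
\[
\cH(\mu_t)\ge cL^d\qquad\text{for }t\le c\,(\alpha^{-1}+\alpha L^2).
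\]
The law $\rho_t$ of \eqref{eq:overdamped}, started from the position marginal of $\mu_0$, satisfies $H(\rho_t|\pi)\ge cL^d$ for $t\le cL^2$.
\end{proposition}

\begin{proof}
Let $\mathsf e$ be the first coordinate vector, let $\varphi(z)=\cos(2\pi\,\mathsf e\cdot z/L)$, and let $F(x)=\sum_i\varphi(x_i)$. The function $\psi(s)=\log(L^{-d}\int_\T e^{s\varphi})$ does not depend on $L$, and $s-\psi(s)\to\infty$ as $s\to\infty$. Fix $s\ge1$ with $\bar r(s-\psi(s)-2)\ge2K+1$. Since $|U|\le KL^d$, the entropy inequality with respect to the uniform measure gives
\begin{equation}\label{eq:lowerH}
H(\rho|\pi)\ge s\int F\,d\rho-N\psi(s)-2KL^d\ge L^d\qquad\text{whenever }\int F\,d\rho\ge(1-2/s)N .
\end{equation}

Under $\mu_0$ let all positions and velocities be independent, with $X_i$ uniform on $\{\varphi\ge1-1/s\}$ and $V_i\sim\mathcal N(\mathsf e,\Id)$. Then $\cH(\mu_0)\le ML^d$ for some $M$. As $\sum_i\nabla_iU=0$, we have $\E V_i(t)=e^{-\alpha t}\mathsf e$. Thus $\cH(\mu_t)\ge Ne^{-2\alpha t}/2$, which covers $t\le\alpha^{-1}$.

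Next put $Y(t)=\E F(X_t)$. Then $Y(0)\ge(1-1/s)N$, and $Y'(0)=0$ by reflection symmetry of the positions. By Lemma~\ref{lem:stress} and \eqref{eq:apriori},
\[
|Y''+\alpha Y'|=\Big|\E\Big[\sum_iV_i\cdot\nabla^2\varphi(X_i)V_i+\int\nabla^2\varphi:d\sigma\Big]\Big|\le CL^{d-2}.
\]
Hence $|Y'|\le CL^{d-2}/\alpha$, and \eqref{eq:lowerH} applies for $t\le c\alpha L^2$. For \eqref{eq:overdamped}, the derivative of $\int F\,d\rho_t$ is $\E[\sum_i\Delta\varphi(X_i)+\int\nabla^2\varphi:d\sigma]=O(L^{d-2})$. So \eqref{eq:lowerH} applies for $t\le cL^2$.
\end{proof}

\section{The hydrodynamic limit}\label{sec:hydro}
When the friction is much larger than $1/L$, Proposition~\ref{prop:key} also identifies the path along which the density relaxes. It solves
\begin{equation}\label{eq:PME}
\partial_\tau u=\Delta p(u)\qquad\text{on }\R^d/\Z^d ,
\end{equation}
which is formally the Wasserstein gradient flow of $\int f(u)$.

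We recall two standard facts about this equation; see \cite{Vaz07}. For $0\le u_0\le M$ there is a unique bounded, nonnegative, weakly continuous distributional solution. If $p_j$ are smooth with $p_j'>0$, and $u_0^j$ are mollifications of $u_0$, then the solutions $u^j$ of $\partial_\tau u^j=\Delta p_j(u^j)$ are smooth and take values in $[0,M]$. Testing the difference of the two equations with $(-\Delta)^{-1}(u^j-u)$, and using the monotonicity of $p$, gives
\begin{equation}\label{eq:H-1}
\|u^j_\tau-u_\tau\|_{H^{-1}}^2\le\|u_0^j-u_0\|_{H^{-1}}^2+2M\tau\sup_{[0,M]}|p_j-p| .
\end{equation}

\begin{theorem}\label{thm:hydro}
Let $\Psi$ be admissible, let $N=\bar rL^d\to\infty$, and let $\alpha=\alpha_N$ satisfy $\alpha L\to\infty$. Define
\[
\eta_\tau^N=L^{-d}\sum_i\delta_{X_i(\alpha L^2\tau)/L}.
\]
Suppose that $\cH(\mu_0^N)=O(N)$, and that $\eta_0^N$ converges narrowly, in probability, to a bounded density $u_0$. Then for every $\tau\ge0$ the measure $\eta_\tau^N$ converges narrowly, in probability, to the solution $u_\tau$ of \eqref{eq:PME}.
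\end{theorem}

\begin{proof}
Symmetrizing $\mu_0^N$ does not change the law of $\eta^N$ and does not increase the entropy. We may thus assume that $\mu_0^N$ is regular, that \eqref{ass:init} holds, and that $u_0\le M$.

Fix $\tau$ and $A\ge A_0$. Let $p_j\to p$ uniformly on $[0,M]$, and take $j$ so large that $|p_j-p|\le1/A$ there. Then
\[
q(t,z)=u^j\Big(\frac t{\alpha L^2},\frac zL\Big),\qquad g=p_j(q)
\]
is a target on $[0,\alpha L^2\tau]$. It satisfies $|w|\le C_{j,\tau}/(\alpha L)$ and $L|b|\le C_{j,\tau}/(\alpha L)^2$. So $\vartheta\to0$ as $N\to\infty$.

An inequality $y''+\alpha y'\le F$ with $F\ge0$ implies $y(t)\le y(0)+\alpha^{-1}\big(|y'(0)|+\int_0^tF\big)$. From \eqref{eq:key}, \eqref{eq:ybounds} and Lemma~\ref{lem:fisher} we therefore get
\begin{equation}\label{eq:gronwall}
\frac{A\,y(\alpha L^2\tau)}{L^{d+2}}\le\frac{A\,y(0)}{L^{d+2}}+\frac{C_1\tau}A+C_A\Big(\frac{1+\vartheta}{\alpha L}+\frac1{\alpha^2L^2}+\frac1{L^2}+\tau\vartheta\Big).
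\end{equation}
The last term vanishes as $N\to\infty$.

By scaling, $2L^{-d-2}\Phi=W_2^2(A+\tilde\eta,A+u^j)$ on the unit torus. Here $\tilde\eta$ is obtained by spreading $\eta^N$ over distances at most $C\ell/L\to0$. Leaving the background in place is an admissible transport, and $W_1$ depends only on the difference of its arguments. Thus
\[
\frac{W_1^2(\tilde\eta,u^j)}{A+\bar r}\le W_2^2(A+\tilde\eta,A+u^j)\le W_2^2(\tilde\eta,u^j).
\]
Since $\bar r\le A$, it follows from \eqref{eq:gronwall} that
\[
\limsup_{N\to\infty}\E\,W_1^2(\eta_\tau^N,u_\tau^j)\le2A\,W_2^2(u_0,u_0^j)+\frac{4C_1\tau}A .
\]
Let $j\to\infty$ using \eqref{eq:H-1}, and then let $A\to\infty$.
\end{proof}

\begin{remark}
The condition $\alpha L\to\infty$ cannot be dropped. If $\Psi=0$ and $\alpha L$ is constant, each rescaled particle is a Langevin process whose law does not depend on $L$. Its position does not follow the heat equation.
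\end{remark}

\section{Exponential decay at high temperature}\label{sec:L2}
In this last section the interaction is weak, and we obtain the square root law for the exact exponential rate. Norms $\|\cdot\|_2$ and inner products are those of $L^2(\pi)$ or $L^2(\mu_\infty)$, with the Hilbert-Schmidt norm on matrices. Let $\nabla^*$ be the adjoint of $\nabla$ in $L^2(\pi)$, so that $\cL_0=-\nabla^*\nabla$ generates \eqref{eq:overdamped}. Bochner's identity reads
\begin{equation}\label{eq:bochner}
\|\cL_0u\|_2^2=\|\nabla^2u\|_2^2+\langle\nabla u,\nabla^2U\,\nabla u\rangle .
\end{equation}
In \cite{CLW23}, convexity serves to discard the last term. On symmetric functions it can instead be absorbed by the first.

\begin{lemma}\label{lem:absorb}
If $K\le1$, then every smooth symmetric function $u$ on $\T^N$ satisfies
\[
|\langle\nabla u,\nabla^2U\,\nabla u\rangle|\le C_dK\|\nabla^2u\|_2^2 .
\]
\end{lemma}

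\begin{proof}
Take a grid of points $k\in\T$ with mesh $L/\lfloor L\rfloor$. Let $(\zeta_k)$ be a smooth partition of unity with $|\nabla\zeta_k|\le C_d$, such that $\zeta_k$ is supported in the cube of side $4$ centered at $k$. Let $\mathcal I_k$ be the set of labels of the particles in the concentric cube $\Lambda_k$ of side $6$. Given $\xi\in\R^{Nd}$, let $\bar\xi_k$ be the mean of $(\xi_i)_{i\in\mathcal I_k}$, or zero if $\mathcal I_k$ is empty. Put $O_k=\sum_{i\in\mathcal I_k}|\xi_i-\bar\xi_k|^2$.

\step1 (Translation invariance) Let $\bar\xi(z)=\sum_k\zeta_k(z)\bar\xi_k$. For small $\tau$, the change of variables $z\mapsto z+\tau\bar\xi(z)$ gives
\[
U(x+\tau\xi)=\int\Psi\Big(\big(x_i-z+\tau(\xi_i-\bar\xi(z))\big)_i\Big)\det\big(\Id+\tau\nabla\bar\xi(z)\big)\,dz .
\]
If $B_1(z)$ contains no particle, then $\Psi$ and its derivatives vanish at $x-z$. If $x_i\in B_1(z)$, then $i\in\mathcal I_k$ for every $k$ with $z\in\supp\zeta_k$, and
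\[
\xi_i-\bar\xi(z)=\sum_k\zeta_k(z)(\xi_i-\bar\xi_k),\qquad\nabla\bar\xi(z)=\sum_k(\bar\xi_k-\xi_i)\otimes\nabla\zeta_k(z).
\]
For such $z$ we thus have
\[
\sum_{x_i\in B_1(z)}|\xi_i-\bar\xi(z)|^2+|\nabla\bar\xi(z)|^2\le C_d\sum_{k:\,z\in\supp\zeta_k}O_k .
\]
Differentiating twice at $\tau=0$ and using \eqref{ass:Psi}, we get $|\xi\cdot\nabla^2U\xi|\le C_dK\sum_kO_k$.

\step2 (Symmetry) Take $\xi=\nabla u$. Under $\pi$, condition on $\mathcal I_k$ and on the positions of all other particles. The conditional law on $\Lambda_k^{\mathcal I_k}$ is exchangeable. Hence the vectors $\nabla_iu$, $i\in\mathcal I_k$, have a common conditional mean $\hat\xi$. The oscillation of the conditional log-density is at most $2K\cdot8^d$. So this law satisfies a Poincar\'e inequality with constant $C_d$, whatever the size of $\mathcal I_k$. Therefore
\[
\E_\pi O_k\le\E_\pi\sum_{i\in\mathcal I_k}|\nabla_iu-\hat\xi|^2\le C_d\,\E_\pi\sum_{i,j\in\mathcal I_k}|\nabla_j\nabla_iu|^2 .
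\]
Each label belongs to at most $C_d$ of the sets $\mathcal I_k$. Summing over $k$ finishes the proof.
\end{proof}

\begin{theorem}\label{thm:L2}
There is $K_0(d)>0$ such that the following holds for every admissible $\Psi$ with $K\le K_0(d)$, every $N\ge1$ and every $L\ge12$. The spectral gap $\lambda$ of $-\cL_0$ on symmetric functions satisfies $c_dL^{-2}\le\lambda\le C_dL^{-2}$. For every $\alpha>0$ and every symmetric $\mu_0$,
\[
\chi^2(\mu_t|\mu_\infty)\le2e^{-\kappa t/3}\chi^2(\mu_0|\mu_\infty),\qquad\kappa=\frac{\alpha\lambda}{5\lambda+\alpha^2}.
\]
In particular, $\kappa=\sqrt\lambda/6$ when $\alpha=\sqrt\lambda$.
\end{theorem}

\begin{proof}
\step1 (Spectral gap) By \eqref{eq:bochner} and Lemma~\ref{lem:absorb}, we can choose $K_0\le1$ such that for symmetric $u$
\begin{equation}\label{eq:H2}
\tfrac12\|\nabla^2u\|_2^2\le\|\cL_0u\|_2^2\le\tfrac32\|\nabla^2u\|_2^2 .
\end{equation}
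Moving one particle changes $U$ by at most $C_d$, and $\nabla_iu$ has Lebesgue mean zero in the variable $x_i$. The Poincar\'e inequality on $\T$ then gives $\|\nabla u\|_2^2\le C_dL^2\|\nabla^2u\|_2^2$. Applying this and \eqref{eq:H2} to an eigenfunction shows that $\lambda\ge c_dL^{-2}$. For the upper bound take $F$ as in the proof of Proposition~\ref{prop:lower}. Each $x_i$ is uniformly distributed under $\pi$, so
\[
\lambda\|\nabla F\|_2^2\le\|\cL_0F\|_2^2\le\tfrac32\|\nabla^2F\|_2^2=C_dL^{-2}\|\nabla F\|_2^2 .
\]

\step2 (Decay) We use the modified $L^2$ method of \cite{DMS15,FLL26}. By density, assume that $\mu_0$ is regular. Write $h_t-1=h^0+h^\perp$, where $h^0$ is the average over $v$ with respect to the Gaussian $\gamma$. Set
\[
j=\int vh_t\,d\gamma,\qquad S=\int(v\otimes v-\Id)h_t\,d\gamma,\qquad u=(-\cL_0)^{-1}h^0 .
\]
Orthogonality of the Hermite polynomials gives $\|j\|_2\le\|h^\perp\|_2$ and $\|S\|_2\le\sqrt2\|h^\perp\|_2$. The function $u$ is symmetric, so $\|\nabla u\|_2\le\lambda^{-1/2}\|h^0\|_2$, and $\|\nabla^2u\|_2\le\sqrt2\|h^0\|_2$ by \eqref{eq:H2}. The moment equations are
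\[
\partial_th^0=\nabla^*j,\qquad\partial_tj=-\nabla h^0+\nabla^*S-\alpha j .
\]
Since $\nabla(-\cL_0)^{-1}\nabla^*$ is an orthogonal projection,
\[
\frac d{dt}\langle j,\nabla u\rangle\le-\|h^0\|_2^2+\langle S,\nabla^2u\rangle-\alpha\langle j,\nabla u\rangle+\|j\|_2^2\le-\frac12\|h^0\|_2^2+\Big(5+\frac{\alpha^2}\lambda\Big)\|h^\perp\|_2^2 .
\]
The Gaussian Poincar\'e inequality gives $\frac d{dt}\|h_t-1\|_2^2\le-2\alpha\|h^\perp\|_2^2$. Hence $\mathcal F=\|h_t-1\|_2^2+\kappa\langle j,\nabla u\rangle$ satisfies
\[
\mathcal F'\le-\frac\kappa2\|h^0\|_2^2-\alpha\|h^\perp\|_2^2\le-\frac\kappa2\|h_t-1\|_2^2 .
\]
Finally $\kappa\le\sqrt\lambda/4$, so that $|\kappa\langle j,\nabla u\rangle|\le\frac18\|h_t-1\|_2^2$. Gr\"onwall's lemma gives $\|h_t-1\|_2^2\le\frac97e^{-4\kappa t/9}\|h_0-1\|_2^2$, which implies the claim.
\end{proof}

\appendix

\section{Admissibility of the examples in Section~\ref{ssec:setting}}\label{app:examples}
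Let $k\in C_c^\infty(B_1)$ be radial, nonincreasing in $|z|$, and equal to $1$ on $B_{1/2}$. Put $S(x)=\sum_ik(x_i)$.

\begin{lemma}\label{lem:examples}
Let $\chi\in C^\infty([0,\infty))$ satisfy $|\chi'(s)|+|\chi''(s)|\le Ce^{-s}$. Then $\chi(S)$ obeys the bounds \eqref{ass:Psi} with a constant independent of $n$.
\end{lemma}

\begin{proof}
A nonnegative function with bounded Hessian satisfies $|\nabla k|^2\le Ck$. Hence $|\nabla S|^2\le CS$ and $\|\nabla^2S\|\le C$, which gives the pointwise bounds.

For the integral bound only the points $x_i\in B_2$ matter. Cover $B_2$ by finitely many balls of radius $1/100$, and let $D,D'$ be two of them. Suppose $\nabla k(x'-z)\ne0$ for some $z\in D$ and $x'\in D'$, so that $|x'-z|\ge1/2$. Then there is a unit vector $\mathsf n$ with $\mathsf n\cdot(x'-z)\ge|x'-z|/2$ for all $z\in D$ and $x'\in D'$. Set $S'(z)=\sum_{x_i\in D'}k(x_i-z)$. Since $k$ is radial and nonincreasing, on $D$ we have
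\[
e^{-S(x-z)}\sum_{x_i\in D'}|\nabla k(x_i-z)|\le2e^{-S'}\,\mathsf n\cdot\nabla S'=-2\,\mathsf n\cdot\nabla e^{-S'} .
\]
By the divergence theorem, the integral of the right-hand side over $D$ is at most $C_d$. It remains to sum over $D$ and $D'$.
\end{proof}

Example (b) is the case $\chi(s)=a(1-e^{-s})$. For example (a), choose $\chi$ with compact support and equal to $1$ on $[0,n_0]$. Choose $\zeta\in C_c^\infty(B_{1/4})$ with $\int\zeta=1$, and set
\[
\Psi(x)=\chi(S(x))\cdot\frac12\sum_{i\ne j}\zeta(x_i)W(x_i-x_j).
\]
The second factor involves only the points in $B_{1/2}$. On the support of $\chi(S)$ their number is bounded, so Lemma~\ref{lem:examples} and the product rule show that $\Psi$ is admissible. If no unit ball contains more than $n_0$ points, then $\chi(S(x-z))=1$ for all $z$, and \eqref{def:U} gives $U(x)=\sum_{i<j}W(x_i-x_j)$.

\end{document}
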